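\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\msbar}{\overline{\rm MS}}
\newcommand{\R}{{\cal R}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The $16\half-N_f$ Expansion to All Orders:\\[2mm]
Divergence and Borel Summation at Finite $Q$}\\[8mm]
{\bf Abstract:}
\end{center}

The Banks--Zaks expansion of a QCD observable at general $Q$ is written as a power series whose coefficients are scheme-invariant polynomials in one scaling variable. I give it explicitly through fourth order for $R_{e^+e^-}$, and prove that it diverges for almost every value of that variable. Renormalons nevertheless cause no ambiguity. For any convergent Euclidean graph dressed with running couplings, whose $\beta$ function may have any number of loops, the expansion is Borel summable to the exact integral. This holds for $N_f$ near $16\half$, uniformly from $Q=0$ to $Q=\infty$, with a remainder bound whose exponential rate is sharp.

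\vspace{6mm}
{\bf 1.} The coupling $a=\alpha_s/\pi$ of QCD with $N_f$ massless flavours runs according to
\begin{equation}
\beta(a)=-ba^2(1+ca+c_2a^2+\ldots),\qquad b=\frac{107}{8}a_0,\qquad c=-\frac1{a_0}+\frac{19}{4},
\end{equation}
where $\beta=\mu\,da/d\mu$ and $a_0=\frac{8}{321}(16\half-N_f)$. For small positive $a_0$ there is an infrared fixed point near $a=a_0$, and one can expand in $a_0$ \cite{bz,grun}. This is the Banks--Zaks (BZ) expansion.

Stevenson \cite{st} applied it to a physical quantity $\R(Q)$. He obtained a power series for the infrared limit $\R^*$ and, at general $Q$, a sequence of implicit equations to be inverted numerically. Both are now known to fourth order \cite{cs,up}, as are other quantities at the fixed point \cite{rs}. These results do not say whether the approximations determine $\R(Q)$, or how close to it they can come.

At $Q=0$ the coupling does not run, so renormalons are expected to drop out \cite{bggr,gg,ds}. At finite $Q$ they do not. Grunberg \cite{g96} and Dokshitzer and Uraltsev \cite{du} showed that even with a fixed point, and even for one dressed gluon, ordinary perturbation theory has a singularity on the positive Borel axis. Its Borel sum misses the exact integral by a power correction. I show that this defect disappears when the same perturbative terms are arranged as a BZ series. There are three results:
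\begin{itemize}
\item[(A)] $\R(Q)=\sum_nP_n(y)a_0^n$, with scheme-invariant polynomials $P_n$ and a variable $y(Q)$ between 0 and 1.
\item[(B)] In full perturbative QCD this series diverges for almost every $y$.
\item[(C)] For each dressed graph, with any number of loops and running couplings, it is Borel summable to the exact answer, uniformly in $Q$.
\end{itemize}
The main result is (C). To my knowledge no summability theorem or all-orders error bound was previously available for the BZ expansion at finite $Q$. It does not cover the sum over infinitely many skeleton graphs, a point I return to at the end.

\vspace{2mm}
{\bf 2.} I use the notation of \cite{st}. A physical quantity is $\R=a(1+r_1a+r_2a^2+\ldots)$. In the $\msbar$ scheme $r_i=\sum_{j\ge0}r_{i,j}a_0^j$ and $c_i=\sum_{j\ge-1}c_{i,j}a_0^j$ are finite sums. The scale $\tilde\Lambda$ is defined by
\begin{equation}\label{lam}
b\ln\frac{\mu}{\tilde\Lambda}=\frac1a+c\ln(|c|a)+\int_0^a dx\left(\frac{b}{\beta(x)}+\frac1{x^2}-\frac cx\right).
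\end{equation}
Two renormalization-scheme (RS) invariants are
\[
\rho_1=b\ln(\mu/\tilde\Lambda)-r_1=b\ln(Q/\tilde\Lambda_{\rm eff}),\qquad
\tilde\rho_2=r_2+c_2-r_1^2-cr_1 .
\]
With $\gamma^*$ the slope of $\beta$ at the fixed point, put
\begin{equation}\label{g}
g=\frac{\gamma^*}{b}=a_0(1+4.75a_0-8.98a_0^2-43.89a_0^3+\ldots),\qquad
\nu=-cg=1+\kappa g^2 .
\end{equation}
The series $g$ is universal \cite{grun}, and its coefficients are taken from \cite{up}. The last equation defines $\kappa$.

Call a coupling \emph{admissible} if it equals $a+a^2\times$(a formal power series in $a$ and $a_0$). In particular $\R$ is admissible. All admissible couplings have the same $b$, $c$ and $g$.

\vspace{2mm}
{\bf 3.} The 't Hooft scheme, $c_2=c_3=\ldots=0$, is not admissible \cite{cs}. Its place will be taken by the scheme with
\begin{equation}\label{bn}
\beta_N(x)=-\frac{b\,x^2(1-x/g)}{1+\kappa x(g-x)},\qquad\mbox{that is,}\qquad
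\frac{b}{\beta_N(x)}=-\frac1{x^2}+\frac cx-\frac1{g(g-x)} .
\end{equation}
This is the partial-fraction form of \cite{st}, with the fixed point at $g$ and no remainder function $H(x)$. It is a normal form of the type Kostov \cite{kos} found for families of vector fields on the line.

\medskip\noindent
{\bf (A)} {\it For each $\R$ there is exactly one admissible coupling $x(Q)$ with $\beta$ function (\ref{bn}) such that
$\R=x+d_1x^2+d_2x^3+\ldots$ with $d_1$ independent of $a_0$. If the double series for $\beta$ and $\R$ converge near $a=a_0=0$, so do $g$, $\kappa$ and the double series for $\R$ in $x$ and $a_0$.}
\medskip

To prove this, note that an admissible coupling $z$ has
\begin{equation}\label{S}
\beta(z)=-\tfrac{107}{8}z^2S(z),\qquad S=a_0(1+cz)+O(z^2),
\end{equation}
where $S=a_0-z+\ldots$ is a power series in $z$ and $a_0$. Hence $S=(z^*-z)/V(z)$, where $z^*=a_0+O(a_0^2)$ and $V$ is a power series with constant term 1. Differentiating gives $g=z^{*2}/(a_0V(z^*))$.

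First move the fixed point to $g$ by taking
\[
z=\frac{\R}{1+v\R},\qquad v=\frac1g-\frac1{\R^*}.
\]
The poles in $v$ cancel, so $v$ is a power series in $a_0$ and $z$ is admissible. Now $S(0)=a_0$ gives $V(0)=g/a_0$, while the formula for $g$ gives $V(g)=g/a_0$. Thus $V-g/a_0$ is divisible by $z(g-z)$:
\[
V=\frac{g}{a_0}\Big[1+z(g-z)\big(\kappa+z\,h(z)\big)\Big],
\]
with power series $\kappa$ and $h$. The $1/z$ term of $b/\beta$ must be $c/z$, so this $\kappa$ is the one in (\ref{g}). It follows that $1/\beta(z)=1/\beta_N(z)-(g/b)h(z)$.

Next remove $h$. Let $\phi(\ell,z)=\exp(\ell\beta_N(z)\partial_z)\,z$ be the flow of $\beta_N$. It is a well-defined power series, since each application of $\beta_N\partial_z$ raises the total degree in $z$ and $a_0$ by at least two. Set
\[
x=\phi(\ell(z),z),\qquad \ell(z)=\ell_0-\frac gb\int_0^zh(z')\,dz' .
\]
Using $\partial_\ell\phi=\beta_N(\phi)$ and $\partial_z\phi=\beta_N(\phi)/\beta_N(z)$, one finds
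\[
Q\frac{dx}{dQ}=\beta_N(x)\left[\ell'(z)+\frac1{\beta_N(z)}\right]\beta(z)=\beta_N(x).
\]
Also $d_1=v+b\ell_0$, which is constant for the power series $\ell_0=(v|_{a_0=0}-v)/b$. Every step preserves convergence.

For uniqueness, $\R^*=g+d_1g^2+O(a_0^3)$ fixes $d_1$. Two distinct solutions would therefore be related by $x'=x+e\,x^{j+1}+\ldots$ with $j\ge2$ and $e\ne0$. But the $x^{j+2}$ term of $\beta_N(x')=\beta_N(x)\,dx'/dx$ gives $(j-1)be=0$. This proves (A).

Now put $x=gy$. Equations (\ref{lam}) and (\ref{bn}) give
\begin{equation}\label{t}
t\equiv g(\rho_1+d_1)=\frac1y+\ln(1-y)-\nu\ln(\nu y).
\end{equation}
Here $t=\gamma^*\ln Q+{\rm const}$, and $y$ falls from 1 at $Q=0$ to 0 at $Q=\infty$. The function $y(t)$ is the same for all observables. Collecting powers of $a_0$ at fixed $y$,
\begin{equation}\label{P}
\R(Q)=\sum_{n\ge1}P_n(y)\,a_0^n .
\end{equation}
Each $P_n$ is a polynomial of degree at most $n$ with $P_n(0)=0$. It is RS invariant by the uniqueness in (A).

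The first coefficients are easily found. The scheme (\ref{bn}) has $c_2=2\kappa+\kappa^2g^2$, so the invariance of $\tilde\rho_2$ gives
\[
d_1=r_{1,0}+c_{2,-1},\qquad d_2=\tilde\rho_2+d_1^2+cd_1-2\kappa-\kappa^2g^2 .
\]
At $a_0=0$ the relation $d\R/\beta(\R)=dx/\beta_N(x)$ integrates to
\[
\frac1{2\R^2}+\frac{d_1}{\R}+\kappa\ln\R-H_{0,1}\R+O(\R^2)=\frac1{2x^2}+\kappa\ln x+{\rm const},
\]
where $H_{0,1}$ is the invariant $H^{\rm (EC)}_{0,1}$ of \cite{up}. The term linear in $x$ gives $d_3=2d_1d_2-d_1^3+\kappa d_1-H_{0,1}$ at $a_0=0$.

For the non-singlet part of $R_{e^+e^-}$ the data in \cite{up} give $H_{0,1}=-164.8$ and
\[
\kappa=-31.544+298.44a_0+\ldots,\qquad
\tilde\rho_2=-3.530/a_0-16.032+54.907a_0+\ldots.
\]
Hence
\begin{equation}\label{P4}
\begin{aligned}
P_1&=y, & P_3&=-8.98y-33.54y^2+42.75y^3,\\
P_2&=4.75y-3.53y^2,\qquad & P_4&=-43.9y-16.2y^2+67.2y^3+18.3y^4 .
\end{aligned}
\end{equation}
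As a check, $y=1$ returns the known coefficients $1$, $1.22$, $0.23$, $25.4$ of $\R^*$ \cite{up}.

\vspace{2mm}
{\bf 4.} Consider next the high orders of (\ref{P}). The leading large-$N_f$ terms of the non-singlet Adler function are known exactly \cite{bb}: the top-degree term of $r_j$ is $B^{(j)}(0)(b/2)^j$, where
\begin{equation}\label{B}
B(u)=\frac{32}{3}\,\frac{e^{5u/3}}{2-u}\sum_{k\ge2}\frac{(-1)^kk}{(k^2-(1-u)^2)^2}.
\end{equation}
For $R_{e^+e^-}$ one multiplies $B$ by $\sin\pi u/\pi u$. In both cases there is a pole at $u=-1$. These terms are only a small part of each $P_n$, but the unknown terms cannot cancel them identically in $y$.

\medskip\noindent
{\bf (B)} {\it Take the complete perturbation series of either quantity. For almost every $y\in(0,1)$ there is no bound $|P_n(y)|\le C^n(n!)^\theta$ with $\theta<\half$. In particular (\ref{P}) has zero radius of convergence.}
\medskip

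Suppose otherwise. Then one such bound, with fixed $C$ and $0<\theta<\half$, holds on a set $E$ of positive measure. The Remez inequality \cite{be} gives $\sup_{[0,1]}|P_n|\le(4/|E|)^n\sup_E|P_n|$. The coefficients of a polynomial of degree $n$ are at most ${\rm const}^n$ times its supremum on $[0,1]$. So $\R$, as a double series in $a_0y$ and $a_0$, is of Gevrey class $\theta$: its coefficients of total degree $n$ are bounded by $C_1^n(n!)^\theta$.

Gevrey classes are closed under products, division by units, differentiation, integration, composition and inversion. The coefficient of $a_0y$ in $\R$ is $g/a_0$, so $g$, $\kappa$ and $\beta_N$ are of class $\theta$. So is $\R$ as a series in $x$ and $a_0$. Therefore so is the series $S$ of (\ref{S}) in the scheme $z=\R$.

Now let $a_0\to\infty$, term by term, at fixed $\hat a=ba/2$. In $\msbar$ one has $c_i=O(a_0^{i-1})$, so $Q^2d\hat a/dQ^2\to-\hat a^2$. Also $b\R/2\to f(\hat a)=\sum_jB^{(j)}(0)\hat a^{j+1}$. Equation (\ref{S}) for $z=\R$ becomes
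\[
\hat a^2f'=f^2\varrho(f),\qquad \varrho(X)=1+\sum_{i\ge2}\varrho_iX^i,
\]
where $\varrho_i$ is $(16/107)^i$ times the coefficient of $\R^ia_0^{i+1}$ in $S$. That monomial has total degree $2i+1$, so $\varrho$ is of class $2\theta$. Integrating,
\[
\frac1{\hat a}=\frac1f-\int_0^f\left(\frac1{\varrho(X)}-1\right)\frac{dX}{X^2}+{\rm const},
\]
so $f$ is of class $2\theta$ too. Since $2\theta<1$, $B$ would be entire. This contradicts the pole at $u=-1$ and proves (B).

The exceptional set may contain $y=1$, so (B) is consistent with the absence of renormalons at the fixed point. Growth like $(n/2)!$ was met in \cite{gg}, in models that violate that absence.

\vspace{2mm}
{\bf 5.} Renormalons arise when running couplings are inserted in a fixed graph. Consider therefore the dimensionless integral
\begin{equation}\label{T}
T(Q)=\int\prod d^4l\;I(l,q)\prod_{i=1}^m a(|k_i|).
\end{equation}
Here $I$ is a polynomial divided by a product of massless denominators $(k_e^2)^{n_e}$. Each $k_e$ is a real linear combination of the loop momenta $l$ and of Euclidean external momenta $q$ proportional to $Q$. The $k_i$ are among the $k_e$, with repetitions allowed. A sum of graphs and subtraction terms may be put over a common denominator. I make two assumptions.

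First, the $\beta$ function of $a$ converges near $a=a_0=0$. Any truncation of the $\msbar$ series at two or more loops will do. The coupling is the solution that runs between 0 and the fixed point, and $y$ is the variable that (A) attaches to $a(Q)$.

Second, the graph is convergent, in the sense that
\begin{equation}\label{M}
M(u)=\int\prod d^4l\;I(l,q)\prod_{i=1}^m(k_i^2/Q^2)^{u_i}
\end{equation}
converges absolutely for small real $u_i$. Let $p>0$ be such that $M$ is holomorphic for $\|u\|\equiv\sum|u_i|<p$. One may take $p$ to be the distance to the nearest renormalon.

The convenient BZ parameter here is the universal invariant
\begin{equation}
\eta=\sqrt{\gamma^*/2}=\tfrac14\sqrt{107}\;a_0\left(1+\tfrac{19}{8}a_0+\ldots\right).
\end{equation}
Expand each $a(|k_i|)$ about $|k_i|=Q$, integrate term by term, and collect powers of $\eta$ at fixed $y$. This gives the BZ series $\sum_n\tilde P_n(y)\eta^n$ of $T$.

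\medskip\noindent
{\bf (C)} {\it For every $A<\pi p$ there are positive constants $C$ and $\eta_0$ such that
\begin{equation}\label{bound}
\Big|T-\sum_{n<K}\tilde P_n(y)\eta^n\Big|\le C\,\Gamma\!\left(\tfrac K2+1\right)\left(\frac{|\eta|^2}{A}\right)^{K/2}
\end{equation}
for all $0<\eta<\eta_0$, all $K$, and all $0<Q<\infty$. For the same $\eta$ and $Q$,
\begin{equation}\label{borel}
T=\frac1{\eta^2}\int_0^\infty dw\;e^{-w/\eta^2}\sum_{j\ge0}\left[\tilde P_{2j}(y)+\eta\tilde P_{2j+1}(y)\right]\frac{w^j}{j!}.
\end{equation}
The two series in $w$ continue analytically to all points within distance $\pi p$ of the positive axis. The bound (\ref{bound}) also holds for the series in $a_0$, with $\frac{107}{16}a_0^2$ in place of $|\eta|^2$.}
\medskip

Truncating at $K\approx2A/\eta^2$ leaves an error $O(e^{-2A'/\gamma^*})$ for any $A'<A$, at all energies at once.

An example shows the mechanism. With the two-loop $\beta$ function one has $\nu=1$ and $a=gY(t)$, where \cite{ggk}
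\begin{equation}\label{Y}
Y(t)=\frac1{1+W(e^{t-1})}
\end{equation}
and $W$ is Lambert's function. The integral studied in \cite{g96,du} is then
\[
\int_0^{Q^2}\frac{dk^2}{k^2}\,p\left(\frac{k^2}{Q^2}\right)^pa(|k|)
=\frac{g}{\eta^2}\int_0^\infty dw\;e^{-w/\eta^2}\,Y(t-w/p).
\]
The nearest singularities of $Y$ are at $\pm i\pi$. In the Borel plane of the BZ series the renormalon has therefore split into a pair at $w=p(t\pm i\pi)$, which stays off the real axis for every $Q$.

\vspace{2mm}
{\bf 6.} The proof of (C) has four steps. Constants $C$ may change from line to line, but never depend on $y$, $\eta$ or the order of expansion.

{\it First step: the graph.} I claim that
\begin{equation}\label{F}
M(u)=E(u)\prod_{j=1}^J\frac{\pi L_j(u)}{\sin\pi L_j(u)},
\end{equation}
where the $L_j$ are nonzero linear forms with integer coefficients and $E$ is entire of exponential type, $|E(u)|\le Ce^{C\|u\|}$. That $M$ is meromorphic is classical \cite{speer}; what is needed here is the growth bound.

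Let $u_e$ be the sum of the $u_i$ on line $e$, and let $u_+=\sum u_i$. One may assume all $n_e\ge1$. Introduce Schwinger parameters $\alpha_e$ and integrate over the loop momenta. This gives a polynomial in $\alpha$ times $U^{-r}e^{-F/U}$. The Symanzik polynomials $U$ and $F$ have non-negative coefficients, by the Cauchy--Binet formula. Integrating over the common scale of the $\alpha_e$ leaves a finite sum of terms
\begin{equation}\label{par}
\frac{\Gamma(n-u_+)}{\prod_e\Gamma(n_e-u_e)}\int d\alpha\;\prod_e\alpha_e^{-u_e}\left(\frac FU\right)^{u_+}\frac{N_n(\alpha)}{(UF)^{r_n}} .
\end{equation}
Here one $\alpha_e$ is set to 1, $n$ is a positive integer, and $N_n$ is a polynomial. Each term converges absolutely near $u=0$, because all norms on polynomials of bounded degree in the scale variable are equivalent.

By geometric sector decomposition \cite{ku}, the domain splits into finitely many images of the unit cube under monomial maps with integer exponents. In each of them $U$ and $F$ are monomials times polynomials $\tilde U$, $\tilde F$ that are strictly positive on the closed cube. The integrand becomes
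\[
\prod_jz_j^{\,e_j+L_j(u)-1}\;(\tilde F/\tilde U)^{u_+}\,\tilde N(z)\,(\tilde U\tilde F)^{-r_n}.
\]
Choose the integers $e_j$ so that the polynomial $\tilde N$ is divisible by no $z_j$. Absolute convergence then forces $e_j\ge1$.

Whenever $L_j\not\equiv0$, replace $\int_0^1dz_j$ by a thin loop that starts at 1 and encircles 0, divided by $e^{2\pi iL_j}-1$. On these compact contours $\ln z_j$ and $\ln(\tilde F/\tilde U)$ are bounded. The remaining integral is thus entire of exponential type.

By the reflection formula, the prefactor in (\ref{par}) is $\pm\pi/\sin\pi u_+$ times a product $\prod_k1/\Gamma(w_k)$ whose arguments have a constant sum. Stirling's formula gives
\[
\ln|1/\Gamma(w)|\le-\re w\,\ln(1+|w|)+C(1+|w|).
\]
Replacing each $\ln(1+|w_k|)$ by the common value $\ln(1+\sum_l|w_l|)$ costs only $O(1+\|u\|)$. Since $\sum w_k$ is constant, the product is of exponential type.

So $M$ is an entire function of exponential type divided by $\prod_j\sin\pi L_j$. As $M$ is holomorphic at the origin, that numerator is divisible by $\prod_jL_j$. Division by a linear form preserves exponential type, and (\ref{F}) follows.

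\medskip
{\it Second step: the coupling.} Fix $\sigma<\pi$, and take $y\in(0,1)$ and small complex $a_0$. Then $t$, given by (\ref{t}), is complex. I claim there is a factor $\lambda=1+O(a_0^2)$ such that the coupling at ``time'' $t+\lambda s$, written $\bar a(s)$, is holomorphic and bounded for $|\im s|\le\sigma$. Both $\lambda$ and $\bar a$ are holomorphic in $a_0$ in a fixed disc, and all bounds are uniform in $y$.

The function $Y(\tau)$ of (\ref{Y}) inverts $\tau(y)=1/y+\ln((1-y)/y)$. It is holomorphic and zero-free in the plane cut along the imaginary axis from $\pm i\pi$ to $\pm i\infty$. Indeed, $W(e^{\tau-1})$ continues holomorphically to the strip $|\im\tau|<\pi$ and to the right half-plane, where it is asymptotic to $\tau$ \cite{cj}. In the left half-plane it is given by the convergent power series of $W$. It can equal $-1$ only at odd multiples of $i\pi$.

Choose $\sigma<\sigma_1<\sigma_2<\pi$ and let
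\[
\Omega_k=\{\tau:\ |\im\tau|<\sigma_k+k\,|\re\tau|\},\qquad k=1,2 .
\]
On $\Omega_2$ both $Y$ and $(\ln Y)'=-Y(1-Y)$ are bounded, so $|\ln Y|\le C(1+|\tau|)$. Equation (\ref{t}) at a time $t'$ is solved by $Y(\tau)$ if
\begin{equation}\label{fix}
\tau=t'+\nu\ln\nu+(\nu-1)\ln Y(\tau).
\end{equation}
For $t'\in\Omega_1$ and a small fixed $\delta$, the disc $|\tau-t'|\le\delta(1+|\re t'|)$ lies in $\Omega_2$. Since $\nu-1=O(a_0^2)$, the right side of (\ref{fix}) is a contraction of that disc for small $a_0$. The solution $Y(\tau)$ is therefore holomorphic and bounded for $t'\in\Omega_1$. By (A), so is $a$, which is a convergent series in $gY(\tau)$ and $a_0$.

It remains to choose $\lambda$. From (\ref{t}), $t=\tau(y)+O(a_0^2)(1+|\ln y|)$. For $y>\half$ take $\lambda=1$. For $y\le\half$ one has $\tau(y)\ge1/y\ge1+|\ln y|$; take $\lambda=t/\tau(y)$, so that $t+\lambda s=\lambda(\tau(y)+s)$. In both cases $\lambda=1+O(a_0^2)$ uniformly in $y$, and $t+\lambda s\in\Omega_1$ for $|\im s|\le\sigma$. This proves the claim.

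\medskip
{\it Third step: continuation in $\eta$.} Let $\psi(\omega)$ be the Fourier transform of $\bar a(s)/(2\cosh\frac s2)$. Shifting the contour to $\im s=\pm\sigma$ gives $|\psi(\omega)|\le Ce^{-\sigma|\omega|}$, and
\[
\bar a(s)=\sum_\pm\int d\omega\,\psi(\omega)\,e^{\xi s},\qquad \xi=i\omega\pm\half .
\]
For real $\eta>0$ one has $a(|k|)=\bar a(\zeta\ln(k^2/Q^2))$, where $\zeta=\eta^2/\lambda$. Insert this in (\ref{T}). For small $\eta$ the absolute convergence of (\ref{M}) allows the integrations to be exchanged, so
\begin{equation}\label{rep}
T=\sum_{\rm signs}\int\prod_{i=1}^m d\omega_i\,\psi(\omega_i)\;M(\zeta\xi_1,\ldots,\zeta\xi_m).
\end{equation}

Now hold $y$ fixed and let $\eta$ range over the region $D=\{\re\eta^{-2}>\eta_0^{-2}\}$. It has two lobes, exchanged by $\eta\to-\eta$. Since $1/\zeta=\eta^{-2}+O(1)$, for small $\eta_0$ one has $\re(1/\zeta)\ge1+|\re L_j(\xi)|$ for every $j$; the right side does not depend on the $\omega_i$. Hence for every nonzero integer $n$,
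\begin{equation}\label{miss}
|L_j(\zeta\xi)-n|=|\zeta|\,|L_j(\xi)-n/\zeta|\ge|\zeta| .
\end{equation}
Thus the integration in (\ref{rep}) misses every renormalon pole.

If $L_j(\zeta\xi)$ lies within $\half$ of a nonzero integer, its modulus is at least $\half$, and so $1/|\zeta|\le2|L_j(\xi)|$. Together with (\ref{miss}), this bounds each factor $\pi L_j/\sin\pi L_j$ by $C(1+\|\xi\|)^2$. Given $\delta'>0$, one can therefore choose $\eta_0$ so that
\begin{equation}\label{Mb}
|M(\zeta\xi)|\le Ce^{\delta'\|\xi\|},\qquad\eta\in D .
\end{equation}
For $\delta'<\sigma$, (\ref{rep}) continues $T$ holomorphically to all of $D$.

\medskip
{\it Fourth step: the remainder.} Write $M=\sum_jM_j$, with $M_j$ homogeneous of degree $j$, and take $p'<p''<p$. Cauchy's inequality gives $|M_j(u)|\le C(\|u\|/p'')^j$. It follows that
\[
\Big|M(\zeta\xi)-\sum_{j<N}M_j(\zeta\xi)\Big|\le Ce^{\delta'\|\xi\|}\left(\frac{|\zeta|\,\|\xi\|}{p'}\right)^N .
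\]
For $\|\zeta\xi\|\le p'$ this comes from summing the tail of the series. Otherwise it comes from (\ref{Mb}) and from bounding the $N$ subtracted terms separately.

Insert this in (\ref{rep}), and use $\|\xi\|^N\le N!\,e^{\sigma'\|\xi\|}/\sigma'^N$ with $\sigma'+\delta'<\sigma$. The $\omega$ integrals converge, and $p'\sigma'|\lambda|$ can be made as close to $\pi p$ as desired. So for any $A_1$ with $A<A_1<\pi p$,
\begin{equation}\label{G}
\Big|T-\sum_{j<N}\eta^{2j}G_j(\eta)\Big|\le C\,N!\left(\frac{|\eta|^2}{A_1}\right)^N\quad(\eta\in D),
\qquad |G_j(\eta)|\le\frac{C\,j!}{A_1^j}.
\end{equation}
Here $G_j=\lambda^{-j}\sum_{\rm signs}\int\prod d\omega_i\,\psi(\omega_i)\,M_j(\xi)$. It is holomorphic, and obeys its bound, in a full disc $|\eta|\le\eta_1$ independent of $j$ and $y$. Undoing the Fourier transform,
\[
\eta^{2j}G_j=M_j\!\left(\frac{\partial}{\partial\ln k_1^2},\ldots,\frac{\partial}{\partial\ln k_m^2}\right)\prod_ia(|k_i|)\,\Big|_{|k_i|=Q}.
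\]
These are exactly the terms whose expansions in $\eta$ define the $\tilde P_n$.

Take $N=\lceil K/2\rceil$ and $\eta_0\le\eta_1/2$. Discarding the powers $\eta^n$ with $n\ge K$ from $\eta^{2j}G_j$ costs at most $2C\,j!\,A_1^{-j}|\eta|^K\eta_1^{2j-K}$. Since $j!\,\Gamma(\frac K2-j+1)\le\Gamma(\frac K2+1)$, the total cost is at most
\[
2C\,\Gamma\!\left(\tfrac K2+1\right)\left(\frac{|\eta|^2}{A_1}\right)^{K/2}\sum_{j<N}\frac{(A_1/\eta_1^2)^{K/2-j}}{\Gamma(K/2-j+1)},
\]
and the last sum is bounded independently of $K$. The remainder in (\ref{G}) has the same form, up to a factor $O(\sqrt K)$ that is absorbed on lowering $A_1$ to $A$. This proves (\ref{bound}) throughout $D$. For the series in $a_0$, write $\eta^2=\frac{107}{16}a_0^2(1+O(a_0))$, absorb $(1+O(a_0))^j$ into $G_j$, and repeat the argument in a sufficiently small disc.

Finally I use the Nevanlinna--Sokal theorem \cite{sok}. Suppose a function of $\gamma$ is holomorphic in a disc $\re\gamma^{-1}>{\rm const}$, and its expansion there has remainders bounded by $CN!(|\gamma|/A)^N$. The theorem states that its Borel transform is holomorphic within distance $A$ of the positive axis, and that the Borel integral reproduces the function in that disc. By (\ref{bound}), it applies with $\gamma=\eta^2$ to both $[T(\eta)+T(-\eta)]/2$ and $[T(\eta)-T(-\eta)]/2\eta$. Recombining the two gives (\ref{borel}), and completes the proof of (C).

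\vspace{2mm}
{\bf 7.} After its first step the proof used only the form (\ref{F}) and the absolute convergence of the integral for $M$. It therefore covers a rescaling of $Q$ by a constant, which multiplies $M$ by $e^{{\rm const}\cdot u_+}$. It also covers the passage from the Adler function to $R_{e^+e^-}$. That is an average over the circle $Q^2e^{i\varphi}$, $|\varphi|<\pi$, and it multiplies $M$ in (\ref{rep}) by the entire function $\sin\pi u_+/\pi u_+$.

The constant $\pi p$ cannot be increased. Take the one-gluon term of the Adler function \cite{neu}, with the two-loop coupling. Here $M(u)=B(-u)$, which visibly has the form (\ref{F}), with $p=1$. The BZ series is
\[
T\sim g\sum_j\frac{M^{(j)}(0)}{j!}\,Y^{(j)}(t)\,\eta^{2j}.
\]
The only pole of $M$ on the unit circle is $u=1$, so $|M^{(j)}(0)/j!|^{1/j}\to1$. The Taylor series of $Y$ about $t$ has radius $\sqrt{t^2+\pi^2}$, since $Y$ is unbounded at $\pm i\pi$. The Borel transform of $T/g$ therefore has radius of convergence exactly $\sqrt{t^2+\pi^2}$. This series diverges at every $0<Q<\infty$, and at $t=0$ the bound (\ref{bound}) fails for every $A>\pi$.

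Results (A) and (B) concern the complete perturbation series of QCD. Result (C) concerns any finite sum of dressed graphs, with a convergent $\beta$ function. It is not a proof that QCD itself is Borel summable. A non-Abelian skeleton expansion beyond one gluon is still conjectural \cite{bggr}, and the growth in the number of graphs is a separate source of divergence. Nor have I computed $\eta_0$, so nothing here revives the extrapolation to $N_f=2$, which the fourth-order result already disfavours \cite{up}.

What (C) does settle is the part played by the running of the coupling. Near $N_f=16\half$, the power correction that must be added to the ordinary Borel sum of a dressed graph \cite{g96,du} is already encoded in the $N_f$ dependence of its perturbative coefficients. The sum (\ref{borel}) recovers it at every energy.

\begin{thebibliography}{99}
\bibitem{bz} W. E. Caswell, Phys. Rev. Lett. 33 (1974) 244; T. Banks and A. Zaks, Nucl. Phys. B196 (1982) 189.
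\bibitem{grun} G. Grunberg, Phys. Rev. D46 (1992) 2228.
\bibitem{st} P. M. Stevenson, Phys. Lett. B331 (1994) 187.
\bibitem{cs} S. A. Caveny and P. M. Stevenson, hep-ph/9705319.
\bibitem{up} P. M. Stevenson, {\it The Banks-Zaks expansion in perturbative QCD: an update}, arXiv:1607.01670, and the loop calculations cited there.
\bibitem{rs} T. A. Ryttov and R. Shrock, Phys. Rev. D94 (2016) 105014.
\bibitem{bggr} S. J. Brodsky, E. Gardi, G. Grunberg and J. Rathsman, Phys. Rev. D63 (2001) 094017.
\bibitem{gg} E. Gardi and G. Grunberg, {\it Conformal expansions and renormalons}, hep-ph/0107300.
\bibitem{ds} L. Di Pietro and M. Serone, arXiv:2003.01742.
\bibitem{g96} G. Grunberg, Phys. Lett. B372 (1996) 121.
\bibitem{du} Yu. L. Dokshitzer and N. G. Uraltsev, Phys. Lett. B380 (1996) 141.
\bibitem{kos} V. P. Kostov, Funct. Anal. Appl. 18 (1984) 335.
\bibitem{bb} M. Beneke, Nucl. Phys. B405 (1993) 424; D. J. Broadhurst, Z. Phys. C58 (1993) 339.
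\bibitem{be} P. Borwein and T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities} (Springer, 1995).
\bibitem{ggk} E. Gardi, G. Grunberg and M. Karliner, hep-ph/9806462.
\bibitem{speer} E. R. Speer, J. Math. Phys. 9 (1968) 1404.
\bibitem{ku} T. Kaneko and T. Ueda, Comput. Phys. Commun. 181 (2010) 1352; K. Schultka, arXiv:1806.01086.
\bibitem{cj} R. M. Corless and D. J. Jeffrey, {\it The Wright $\omega$ function}, Lect. Notes Comput. Sci. 2385 (2002) 76.
\bibitem{sok} A. D. Sokal, J. Math. Phys. 21 (1980) 261.
\bibitem{neu} M. Neubert, Phys. Rev. D51 (1995) 5924.
\end{thebibliography}

\end{document}
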